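\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\def\eps{\epsilon}
\def\fR{\mathbb{R}}
\def\fC{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\var#1{\langle #1\rangle}

\title{A Short Proof of Existence for a Family of Feigenbaum-like Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of D.~Gaidashev: for small real $\eps$ and small analytic $\tau$, the equation
\begin{equation}\label{family}
\phi(x)=\frac{1+\eps}{\lambda}\,\phi(\phi(\lambda x))-\eps x+\tau(x)
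\end{equation}
has an analytic unimodal solution whose inverse branches factor through a univalent map between two explicit lens-shaped domains. One angle in the original statement has to be corrected: with the printed value, the conclusion fails for the Feigenbaum--Coullet--Tresser function itself.

The tools are the contraction principle, the implicit function theorem and the argument principle. The computer verifications of the original proof are replaced by expansions of explicit polynomials, which are displayed in two appendices.

Existence and nondegeneracy of the Feigenbaum--Coullet--Tresser function are proved along the way.
\end{abstract}

\section{Introduction}

Universality in period doubling \cite{Fei,CT} is governed by an even analytic solution $g$ of
\begin{equation}\label{FCT}
g(x)=\lambda^{-1}g(g(\lambda x)),\qquad g(0)=1.
\end{equation}
Its existence was established by Campanino and Epstein \cite{CE} and by Lanford \cite{L1}. Epstein \cite{Eps} later found proofs based on Herglotz functions.

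The perturbed equation (\ref{family}) comes from the renormalization of area-preserving maps \cite{GK}. Gaidashev \cite{G} treated it for small $\eps$ and $\tau$ by extending Epstein's method. He constructs an operator on inverse branches that involves three implicitly defined parameters. The invariance of a compact set under this operator is then checked on a computer, using a two-parameter family of {\it a-priori} bounds and coverings by Poincar\'e neighborhoods.

Our proof makes no quantitative estimate on the perturbed equation. We obtain $g$ from the fixed point of an explicit contraction, and this shows at the same time that the linearization of (\ref{FCT}) has no kernel. The implicit function theorem then solves (\ref{family}). Inverse branches appear only at the end, where they are controlled by a single inequality for $g$ on the boundary of the target domain. The arithmetic can be repeated on a pocket calculator, and no result of renormalization theory is used in the proofs.

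The closest earlier argument is Lanford's \cite{L1}. From it we take the ansatz $g(x)=1-x^2U(x^2)$, the $\ell^1$ norm on Taylor coefficients at $x^2=1$, and the use of a Newton-like contraction. His estimates are made by computer, as are those in \cite{BOT,BGM}. His shorter proof \cite{L2} uses the Leray--Schauder theorem in place of a contraction. We keep the computation small by building the identity $g'(1)=1/\lambda$ into the ansatz; fixing the scaling through this identity is familiar from \cite{CE,Eps}. Our approximate solution is a rounding of Lanford's, which is tabulated in \cite{HS}. The passage from nondegeneracy to persistence is standard. It is also well known that non-even perturbations contribute eigenvalues that are powers of $\lambda$ (cf.\ \cite{CEK,Var}). The factorization of the inverse branches and the choice of domains are from \cite{G}.

\section{Notation. Lenses and a Banach algebra}

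For $J=(-a,a)$ and $\pi/2<\theta<\pi$, let
$$\cD(J,\theta)=\{z\in\fC:\ |z|^2+2a\cot(\pi-\theta)\,|\Im z|<a^2\}.$$
For other intervals $\cD(J,\theta)$ is defined by translation. This is the convex lens bounded by two circular arcs that meet $\fR\setminus J$ at the angle $\theta$. It is the domain uniformized by the maps $\Theta_k$ in \cite[Section 6]{G}.

Let $\mathfrak c=(-1/2,0,0,1)$. As in \cite{G}, $\cA(\cD,\cE;\mathfrak c)$ consists of the holomorphic maps $u:\cD\to\cE$ that commute with complex conjugation, have $\Im u\ge0$ in the upper half plane, and satisfy $u(-1/2)=0$ and $u(0)=1$. This set is convex whenever $\cE$ is.

Throughout, $y=1-t$ and $\Delta=\{t\in\fC:|y|<2\}$. Let $\cW$ be the Banach algebra of functions on $\overline\Delta$ of the form
$$a(t)=\sum_{n\ge0}a_n(y/2)^n,\qquad a_n\in\fR,\qquad \|a\|=\sum_{n\ge0}|a_n|<\infty .$$
Subscripts on elements of $\cW$ always refer to these coefficients. The norm dominates $|a|$ on $\overline\Delta$. Composition $(a,p)\mapsto a(p)$ is smooth where $\|1-p\|<2$, and there $\|a(p)\|\le\|a\|$. On $\fR\times\cW$ we use the norm $\|(\mu,k)\|=2|\mu|+\|k\|$.

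\section{Summary of main results}

\begin{mainthm}\label{thm1}
Let $\cD=\cD(I_1,\theta_1)$ and $\cE=\cD(I_2,\theta_2)\cap\cD(I_3,\theta_3)$, where
\begin{align*}
I_1&=(-1.23,\,0.23), & \theta_1&=0.8\pi,\\
I_2&=(-1.63975634,\,1.63975634), & \theta_2&=0.8\pi,\\
I_3&=(-1.6760020,\,1.6760020), & \theta_3&=0.830825\pi.
\end{align*}
There exist $\delta,\nu>0$ and a complex neighborhood $\cO\subset\cE$ of $[-1,1]$ with the following property. Suppose that $|\eps|\le\nu$, and that $\tau$ is holomorphic on $\cE$ and real on $\fR$, with $\tau(0)=0$ and $\sup_\cE|\tau|<\delta$. Then there are a number $\lambda$ and a function $\phi$, holomorphic on $\cE$ and real on $\fR$, with $\phi(0)=1$, such that:
\begin{itemize}
\item[i)] equation (\ref{family}) holds on $\cO$;
\item[ii)] $\phi$ has exactly one critical point in $\cO$, and this point is real and quadratic;
\item[iii)] the two inverse branches of $\phi$ are
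$$\eta(z)=u\big(T(-\sqrt{L(z)})\big),\qquad \zeta(z)=u\big(T(\sqrt{L(z)})\big),$$
where $T$ and $L$ are affine, and $u$ is a univalent element of the convex set $\cA(\cD,\cE;\mathfrak c)$ with $u(I_1)\supset[-1,1]$.
\end{itemize}
Parts i) and ii) also hold if $\tau$ is only given, and small, on an arbitrary fixed complex neighborhood of $[-1,1]$. In that case $\delta$, $\nu$, $\cO$ and the domain of $\phi$ depend on the neighborhood.
\end{mainthm}

The solutions converge, as $(\eps,\tau)\to0$, to the function $g$ of the next theorem.

\begin{mainthm}\label{thm2}
Equation (\ref{FCT}) has a solution $g(x)=F(x^2)$, $\lambda=\lambda_*$, such that:
\begin{itemize}
\item[i)] $F$ is holomorphic near $\overline\Delta$ and real on $\fR$, $F'(0)<0$, and $|\lambda_*+0.39953|\le0.0002$;
\item[ii)] if $\psi$ is real analytic on $[-1,1]$, $\psi(0)=0$, and
\begin{equation}\label{lin}
\lambda_*\psi(x)=\psi(g(\lambda_*x))+g'(g(\lambda_*x))\,\psi(\lambda_*x)+\psi(1)\big(xg'(x)-g(x)\big),
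\end{equation}
then $\psi=0$.
\end{itemize}
\end{mainthm}

\begin{rmk}
Theorem \ref{thm1} is Theorem 1 of \cite{G}, without the hypotheses that $\eps\ge0$ and that $\tau'$ is small, and with one constant changed: \cite{G} has $\theta_2=0.830267\pi$. Our $\cE$ lies between the printed domain and its dilation by the factor $1.023$. By the last assertion of the theorem, the change affects only part iii). We do not prove that part with the printed value, because it is then false for $g$.

Indeed, iii) implies that $g\circ u$ is a quadratic polynomial, and the normalization $\mathfrak c$ forces
$$g(u(z))=1-(1-\lambda_*)(2z+1)^2 .$$
Hence $u'(-1/2)=2/R(0)>1.912$, by (\ref{G}) and (\ref{RQ}) below. This agrees with the value $t^*=1.91428\ldots$ reported in \cite{G}. On the other hand, the conformal radius of $\cD(J,\theta)$ at its center is $|J|(1-\theta/\pi)$. By the Schwarz lemma, every holomorphic $u:\cD\to\cD(I_2,0.830267\pi)$ with $u(-1/2)=0$ satisfies
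$$|u'(-1/2)|\le\frac{1.63975634\cdot0.169733}{0.73\cdot0.2}<1.907 .$$

Measuring the angles from inside the lens, as in Lemma 1 of \cite{G}, does not rescue the printed constants. Along the imaginary axis $g$ increases up to a critical point with critical value $\lambda_*^{-2}$ (cf.\ \cite{EL}). So $u$ has branch points near $-1/2\pm0.97i$, and with that convention they lie inside $\cD$.
\end{rmk}

\section{Even functions. An operator on a ball}\label{operator}

Given $(\mu,k)\in\fR\times\cW$ with $\mu>0$, put
$$h=1+\mu-\frac1{2\mu}+yk,\qquad U=1+\mu+yh,\qquad V=1+\mu-th,$$
$$F=1-tU=-\mu+yV .$$
By construction,
\begin{equation}\label{norm}
F(0)=1,\qquad F(1)=-\mu,\qquad 2\mu F'(1)=-1 .
\end{equation}
For $g(x)=F(x^2)$ and $\lambda=-\mu$, equation (\ref{FCT}) reads $\tilde F=F$, where
$$s=\mu^2t,\qquad f=F(s),\qquad P=f^2,\qquad \tilde F=-F(P)/\mu .$$
Let $Y=1-P$ and $N=\mu\,U(s)(1+f)$. Since $1-f=sU(s)$, we have $Y=\mu tN$, and therefore
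$$\tilde F=1-t\tilde U,\qquad \tilde U=N\,V(P).$$
The chain rule and (\ref{norm}) give $\tilde F'(0)=-2\mu F'(1)F'(0)=F'(0)$. Thus
\begin{equation}\label{atzero}
\tilde U-U\ \text{ vanishes at }t=0 .
\end{equation}
One coefficient of the equation $\tilde U=U$ is consequently redundant, and we discard that of $y$. Define $\Pi:\cW\to\fR\times\cW$ by
$$\Pi a=\frac14\Big(-a_0,\ \sum_{n\ge2}a_n(y/2)^{n-2}\Big),$$
so that
\begin{equation}\label{Pi}
\|\Pi a\|=\frac14\Big(2|a_0|+\sum_{n\ge2}|a_n|\Big)\le\frac14\big(\|a\|+|a_0|\big).
\end{equation}
Our operator is
\begin{equation}\label{T}
\cT(\mu,k)=(\mu,k)+\Pi(\tilde U-U)=\Pi(\tilde U-1-5\mu).
\end{equation}

To differentiate it, put $m=1+1/(2\mu^2)$ and $\Gamma=2fF'(P)$. A variation $(\dot\mu,\dot k)$ produces
\begin{equation}\label{dotF}
\dot F=-t\big((1+my)\dot\mu+y^2\dot k\big).
\end{equation}
The corresponding variation of $\mu t\tilde U=\mu+F(P)$ is
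$$\dot\mu+\dot F(P)+\Gamma\big(\dot F(s)+2\mu tF'(s)\dot\mu\big).$$
Substituting (\ref{dotF}) and using $Y=\mu tN$, we find
\begin{equation}\label{DT}
D\cT\cdot(\dot\mu,\dot k)=\Pi\big((C-5)\dot\mu-A\,\dot k(P)-B\,\dot k(s)\big),
\end{equation}
where
\begin{align*}
A&=NPY, & C&=N\cdot(1-mP)-\tilde U/\mu+\Gamma\Lambda,\\
B&=\mu(1-s)^2\,\Gamma, & \Lambda&=2F'(s)-\mu\big(1+m(1-s)\big).
\end{align*}

We consider $\cT$ on the closed ball $\cB$ of radius $4\cdot10^{-4}$ centered at
$$\mu^\circ=0.39953,\qquad k^\circ=-0.01683-0.003\,y-0.00017\,y^2+0.00001\,y^3 .$$
A superscript $\circ$ marks the value of a quantity at this center.

\section{Existence and nondegeneracy of the Feigenbaum--Coullet--Tresser function}

\begin{prop}\label{contraction}
The following hold on $\cB$.
\begin{itemize}
\item[i)] $\|1-s\|\le1.16$, $\|Y\|\le1.42$, $\|f\|\le1.251$ and $\|f'\|\le0.255$. Moreover, $\Re U>1$ on $\overline\Delta$, and $P([0,1])\subset[0,1]$.
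\item[ii)] $\|\cT(\mu^\circ,k^\circ)-(\mu^\circ,k^\circ)\|\le10^{-4}$.
\item[iii)] $\|D\cT\|\le3/4$.
\end{itemize}
\end{prop}

\begin{proof}
Appendix A lists the coefficients of all these functions at the center and bounds their variation over $\cB$.

i) The norms and the bound on $\Re U$ are obtained by adding up the rows, with $f'=\mu^2F'(s)$. In the same way $N>0$ on $[0,1]$, so there $0\le f^2=P=1-\mu tN\le1$.

ii) Subtract the row of $U$ from that of $\tilde U$. The entries $U_n^\circ$ are exact for $n\ne1$, and the row of $\tilde U$ has an error of at most $5\cdot10^{-5}$. By (\ref{Pi}),
$$\|\Pi(\tilde U^\circ-U^\circ)\|\le\tfrac14\,(2\cdot2+2+1+3+2+16+2\cdot5)\cdot10^{-5}<10^{-4}.$$

iii) The norm on $\fR\times\cW$ is of $\ell^1$ type, so it suffices to bound (\ref{DT}) on the unit vectors $(1/2,0)$ and $(0,(y/2)^n)$, $n\ge0$. On $\cB$, the functions $A$, $B$, $C$ differ from their rows by at most $0.04$, $0.04$, $0.34$ in norm. For the first two vectors this gives
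\begin{align*}
\tfrac12\|\Pi(C-5)\|&\le\tfrac18(2\cdot0.048+4.116+2\cdot0.34)<0.62,\\
\|\Pi(A+B)\|&\le\tfrac14(2\cdot0.333+1.5+2\cdot0.08)<0.59 .
\end{align*}
For $\dot k=(y/2)^n$ with $n\ge1$, part i) gives $\|\dot k(P)\|\le0.71$ and $\|\dot k(s)\|\le0.58$. By (\ref{Pi}), the image of $(0,\dot k)$ has norm at most
$$\tfrac14\big(0.71(\|A\|+|A_0|)+0.58(\|B\|+|B_0|)\big)\le\tfrac14(0.71\cdot2.05+0.58\cdot2.33)<0.71 .$$
All three bounds are below $3/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
i) By Proposition \ref{contraction}, $\cT$ is a contraction of $\cB$ into itself. At its fixed point $\Pi(\tilde U-U)=0$, so $\tilde U-U$ is a constant multiple of $y$. By (\ref{atzero}) it is zero. Hence $F=\tilde F$, and $g(x)=F(x^2)$ solves (\ref{FCT}) with $\lambda_*=-\mu$. We have $F'(0)=-U(0)<0$. Since $s$ and $P$ map $\overline\Delta$ into $\Delta$, the function $F=\tilde F$ is holomorphic near $\overline\Delta$.

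ii) The odd part $\chi$ of $\psi$ satisfies $\lambda_*\chi(x)=g'(g(\lambda_*x))\,\chi(\lambda_*x)$, and $g'(1)=1/\lambda_*$ by (\ref{norm}). If the Taylor series of $\chi$ at $0$ had a lowest nonzero term, of degree $n$, we would get $\lambda_*^{n-2}=1$. This is impossible for odd $n$. So $\psi(x)=\dot F(x^2)$, with $\dot F$ holomorphic near $[0,1]$ and $\dot F(0)=0$. Put $\dot\mu=-\dot F(1)$. Then (\ref{lin}) becomes
\begin{equation}\label{linF}
\mu\dot F=-\dot F(P)-\Gamma\,\dot F(s)+\dot\mu\,(2tF'-F),
\end{equation}
which says that the variation of $\tilde F$ equals that of $F$.

The maps $s$ and $P$ send $\Delta$ and $[0,1]$ into themselves. Their derivatives $\mu^2$ and $2ff'$ have modulus less than $2/3$ on $\Delta$. So if $\dot F$ is holomorphic on $\{t\in\Delta:\operatorname{dist}(t,[0,1])<\rho\}$, then (\ref{linF}) continues it to the same set with $3\rho/2$ in place of $\rho$. After finitely many steps $\dot F$ is holomorphic on $\Delta$, and after one more it is holomorphic near $\overline\Delta$.

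Differentiating (\ref{linF}) at $t=0$ gives $\dot F'(1)=\dot\mu/(2\mu^2)$. Together with $\dot F(0)=0$ and $\dot F(1)=-\dot\mu$, this shows that $\dot F$ has the form (\ref{dotF}) for some $\dot k\in\cW$. The variation of $\tilde U-U$ in the direction $(\dot\mu,\dot k)$ vanishes by (\ref{linF}). By (\ref{T}), this vector is fixed by $D\cT$. Since $\|D\cT\|<1$, it is zero, and so is $\psi$.
\end{proof}

\section{The general case}\label{general}

In this section $(\mu,k)$ is the fixed point of $\cT$. Since $\Re U>1$, we can write
\begin{equation}\label{G}
g=1-(1+\mu)G^2,\qquad G(x)=xR(x^2),\qquad R=\sqrt{U/(1+\mu)} .
\end{equation}
The only zero of $G$ is a simple one at $0$, and $G(\pm1)=\pm1$. Let
$$\cD'=\{2z+1:z\in\cD\}=\cD((-1.46,1.46),\,0.8\pi).$$

\begin{prop}\label{lens}
The functions $g$ and $G$ are holomorphic near $\overline\cE$, and:
\begin{itemize}
\item[i)] $g(\lambda_*\overline\cE)\subset\cE$;
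\item[ii)] the only zero of $g'$ in $\overline\cE$ is a simple one at $0$;
\item[iii)] $G(\partial\cE)$ does not meet the closure of $\cD'$.
\end{itemize}
\end{prop}

The proof is in Appendix B.

\subsection{Proof of part i) of Theorem \ref{thm1}}

Let $\Omega=\cE$. For the last assertion of the theorem, let $\Omega\subset\cE$ instead be the $\rho$-neighborhood of $[-1,1]$, with $\rho$ small. In both cases
\begin{equation}\label{inv}
\lambda_*\overline\Omega\subset\Omega,\qquad g(\lambda_*\overline\Omega)\subset\Omega .
\end{equation}
For the $\rho$-neighborhood, the second inclusion holds because $g(\lambda_*x)=f(x^2)$ maps $[-1,1]$ into itself and its derivative on $\cE$ has modulus at most $2\cdot1.64\cdot0.255<1$.

Let $\cF$ be the Banach space of bounded holomorphic functions on $\Omega$ that are real on $\fR$ and vanish at $0$, with the supremum norm. For $\tau\in\cF$ and $\phi\in g+\cF$, set
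$$\lambda=(1+\eps)\phi(1),\qquad \cR_{\eps,\tau}\phi(x)=\frac{1+\eps}{\lambda}\,\phi(\phi(\lambda x))-\eps x+\tau(x).$$
By (\ref{inv}), when $(\phi,\eps)$ is near $(g,0)$, the sets $\lambda\Omega$ and $\phi(\lambda\Omega)$ stay in a fixed compact subset of $\Omega$. It follows that $\cR_{\eps,\tau}\phi$ belongs to $g+\cF$ and, by the Cauchy estimates, depends smoothly on $(\phi,\eps,\tau)$.

The derivative $K=D\cR_{0,0}(g)$ sends $\psi$ to $\lambda_*^{-1}$ times the right side of (\ref{lin}). It is a compact operator on $\cF$, by (\ref{inv}) and Montel's theorem. By Theorem \ref{thm2}, $I-K$ is injective, and hence invertible by the Fredholm alternative. The implicit function theorem now gives, for all small $\eps$ and $\tau$, a solution of $\cR_{\eps,\tau}\phi=\phi$. This is equation (\ref{family}) on all of $\Omega$. Moreover, $\phi\to g$ uniformly on $\Omega$ as $(\eps,\tau)\to0$. \qed

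\subsection{Proof of parts ii) and iii) of Theorem \ref{thm1}}

Take $\cO=\kappa\Omega$, with $\kappa<1$ so close to $1$ that $[-1,1]\subset\cO$. When $\Omega=\cE$, we also require that $G(\partial\cO)$ miss the closure of $\cD'$, as Proposition \ref{lens} allows. Everything below holds for sufficiently small $\eps$ and $\tau$.

By Proposition \ref{lens} and Rouch\'e's theorem, $\phi'$ has exactly one zero $c$ in $\cO$. This zero is simple, it is real by symmetry, and it tends to $0$ with $(\eps,\tau)$. This proves ii).

Now let $\Omega=\cE$ and $b=\phi(c)$. The holomorphic function $q(x)=(b-\phi(x))/(x-c)^2$ tends to $U(x^2)$ uniformly on a neighborhood of $\overline\cO$, by the maximum principle. So $\Re q>0$ there, and we can define
$$S(x)=(x-c)\sqrt{q(x)},\qquad G_\phi=\frac{S-S(0)}{S(1)-S(0)} .$$
Then $\phi=b-S^2$, and $G_\phi\to G$ uniformly on $\overline\cO$.

In particular, $G_\phi(\partial\cO)$ misses the connected set $\cD'$. By the argument principle, all points of $\cD'$ have the same number of preimages in $\cO$, counted with multiplicity. For the point $0$ this number is one, by Rouch\'e's theorem. Therefore
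$$u(z)=G_\phi^{-1}(2z+1)$$
is a univalent map of $\cD$ into $\cO\subset\cE$. It commutes with conjugation and satisfies $u(-1/2)=0$ and $u(0)=1$. Being injective, it is increasing on $I_1$ and takes no real value off $I_1$. So it preserves the upper half plane, and $u\in\cA(\cD,\cE;\mathfrak c)$. Since $G_\phi(\pm1)\in\cD'\cap\fR$, we also have $u(I_1)\supset[-1,1]$.

Finally, put
$$L(z)=b-z,\qquad T(w)=\frac12\left(\frac{w-S(0)}{S(1)-S(0)}-1\right).$$
For $x\in u(\cD)$, the equation $\phi(x)=z$ is equivalent to $S(x)=\pm\sqrt{L(z)}$, that is, to $x=u(T(\pm\sqrt{L(z)}))$. This proves iii). \qed

\section{Appendix A: Bounds on the ball}

At the center of $\cB$, each function of Section \ref{operator} is a polynomial with rational coefficients. It is obtained from the preceding rows below by multiplication and substitution. The tables give the coefficients of $(y/2)^n$, rounded only at the end; eight working decimals are enough to reproduce them. The rounding errors and all omitted terms of a row together have norm at most $5\cdot10^{-5}$ in the first table, and at most $5\cdot10^{-3}$ in the second.
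$$
\begin{array}{c|rrrrrrr}
n&0&1&2&3&4&5&6\\ \hline
U&1.39953&0.29612&-0.06732&-0.02400&-0.00272&0.00032&0\\
V&1.25147&0.32978&-0.05532&-0.02264&-0.00288&0.00032&0\\
U(s)&1.51021&0.03609&-0.00255&-0.00011&0&0&0\\
f&0.75893&0.47637&0.01193&-0.00080&-0.00004&0&0\\
N&1.06129&0.31279&0.01227&-0.00087&-0.00007&0&0\\
Y&0.42402&-0.72307&-0.24504&-0.01015&0.00067&0.00005&0\\
V(P)&1.31868&-0.10960&-0.04635&-0.00660&-0.00006&0.00033&0.00005\\
\tilde U&1.39951&0.29615&-0.06730&-0.02401&-0.00269&0.00030&0.00016
\end{array}
$$
$$
\begin{array}{c|rrrrrrr}
n&0&1&2&3&4&5&6\\ \hline
F'(s)&-1.492&-0.075&0.007&0&0&0&0\\
F'(P)&-1.383&0.208&0.100&0.018&-0.001&-0.001&0\\
\Gamma&-2.099&-1.001&0.318&0.130&0.019&-0.002&-0.002\\
\Lambda&-4.771&-0.677&0.015&0.001&0&0&0\\
A&0.259&-0.040&-0.626&-0.554&-0.197&-0.031&-0.001\\
B&-0.592&-0.733&-0.210&0.064&0.046&0.009&0\\
C&5.048&1.853&-2.728&-1.191&-0.186&0.002&0.009
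\end{array}
$$
As a check on the arithmetic, (\ref{atzero}) and its variation require that $\tilde U=U$, $A+B=-1$ and $C=1+m=5.132\ldots$ at $y=1$.

It remains to bound the variation over $\cB$. Write $\var a=10^3\sup_\cB\|a-a^\circ\|$. On $\cB$ we have $\mu<0.4$ and $m<4.14$, and the definitions give
$$\var\mu\le0.2,\qquad \var{1/\mu}\le1.3,\qquad \var s\le0.5,\qquad \var m\le3.2,$$
$$\var h\le0.83,\qquad \var U\le2,\qquad \var V\le2.7,\qquad \var F\le6 .$$
For products we use $\var{ab}\le\sup_\cB\|a\|\,\var b+\|b^\circ\|\var a$. For compositions, suppose that $\|1-p\|\le1.42$ on $\cB$. Then $\|a(p)\|\le\|a\|$ and $\|a'(p)\|\le\|a\|$ for all $a\in\cW$, because $n\cdot0.71^{n-1}<2$. Bounding the derivatives of the polynomials $U^\circ$, $V^\circ$, $(F^\circ)'$ term by term, we get
$$\var{U(p)}\le2+0.22\var p,\qquad \var{V(p)}\le2.7+0.23\var p,\qquad \var{F'(p)}\le6+0.53\var p .$$
Taking $p=s$, we obtain $\var{U(s)}\le2.2$ and $\var{F'(s)}\le7$. Hence
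$$\var f\le0.48\cdot2.2+1.55\cdot0.5\le1.9,\qquad \var P=\var Y\le2.5\cdot1.9\le5 .$$
In particular $\|Y\|\le1.41$ on $\cB$, so we may also take $p=P$. This gives $\var{V(P)}\le4$ and $\var{F'(P)}\le9$. The product rule now yields
\begin{align*}
\var N&\le0.4(2.26\cdot2.2+1.55\cdot1.9)+3.5\cdot0.2\le4,\\
\var{\tilde U}&\le1.4\cdot4+1.49\cdot4\le12,\\
\var\Gamma&\le2(1.26\cdot9+1.72\cdot1.9)\le30,\\
\var\Lambda&\le2\cdot7+0.4(4.14\cdot0.5+1.16\cdot3.2)+5.8\cdot0.2\le18,\\
\var A&\le1.4(1.57+1.41)\cdot5+2.2\cdot4\le30,\\
\var B&\le0.54\cdot30+3.58(0.4\cdot2.32\cdot0.5+1.35\cdot0.2)\le20,\\
\var C&\le\big[1.4(4.14\cdot5+1.56\cdot3.2)+5.43\cdot4\big]+\big[2.51\cdot12+1.8\cdot1.3\big]\\
&\qquad+\big[5.5\cdot30+3.58\cdot18\big]\le330 .
\end{align*}
Adding the error of the second table, we see that on $\cB$ the functions $A$, $B$, $C$ lie within $0.04$, $0.04$, $0.34$ of their rows.

\section{Appendix B: The image of the boundary of the lens}

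We prove Proposition \ref{lens}. For $x\in\overline\cE$, put $t=x^2$, $r=|x|^2$ and $v=|\Im x|$. The set $\overline\cE$ is given by
\begin{equation}\label{E}
r+c_2v\le b_2,\qquad r+c_3v\le b_3,
\end{equation}
where $b_2=2.68880\ldots$, $c_2=4.51386\ldots$, $b_3=2.80898\ldots$ and $c_3=5.7016\ldots$. Consequently
\begin{equation}\label{rv}
r\le2.69,\qquad v^2\le\min(r,0.21),\qquad |\Im t|\le2v\sqrt r\le0.64 .
\end{equation}
Also $|y|^2=(1-r)^2+4v^2$. This is at most $1.84$ if $r\le2$, while $|y|\le r-1+2v\le b_2-1$ if $r\ge2$. So $|y|\le1.7$, and $g$ and $G$ are holomorphic near $\overline\cE$. For such $y$ and any $a\in\cW$,
\begin{equation}\label{point}
|a(t)-a_0|\le0.85\|a\|,\qquad |a'(t)|\le\tfrac12\max_n(n\cdot0.85^{n-1})\|a\|\le1.34\|a\| .
\end{equation}

\medskip\noindent
i) We have $g(\lambda_*x)=f(t)$. By Proposition \ref{contraction}, $|f(t)|\le1.251$ and $|\Im f(t)|\le0.255\cdot0.64<0.17$. Thus $|f|^2+5.71|\Im f|<2.54$, and $f(t)\in\cE$.

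\medskip\noindent
ii) The row of $V$ shows that $-(F^\circ)'=\sum(n+1)V_n^\circ(y/2)^n$ has modulus greater than $0.3$ on $\Delta$. By (\ref{point}) and $\var F\le6$, we have $|F'(t)-(F^\circ)'(t)|<0.01$. So $g'(x)/x=2F'(t)$ does not vanish.

\medskip\noindent
iii) We first approximate $R$ by the cubic
$$Q=1+0.0529y-0.0074y^2-0.0007y^3=1.0448-0.036t-0.0095t^2+0.0007t^3 .$$
Squaring $Q$ gives $\|U^\circ/(1+\mu^\circ)-Q^2\|\le0.0022$. From $R^2=1+yh/(1+\mu)$ and $\var h\le0.83$ we get $\var{R^2}\le1.3$. Moreover $\|R^2-1\|\le0.281$, so the binomial series gives $\|R-1\|\le0.153$, while $\|Q-1\|=0.141$. Dividing $R^2-Q^2$ by $R+Q$, we obtain
$$\|R-Q\|\le0.0035/1.7<0.0021 .$$
The constant coefficient of $R-Q$ is zero. By (\ref{point}),
\begin{equation}\label{RQ}
|R(t)-Q(t)|\le0.0018,\qquad |R'(t)-Q'(t)|\le0.003 .
\end{equation}

Let $H(x)=xQ(x^2)$, and assume by symmetry that $\Im x=v$. The multiple-angle formulas give
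\begin{align*}
\Re Q(t)&=Q(r)+v^2\big[0.072+0.076(r-v^2)-0.0014(3r-4v^2)^2\big],\\
\Im H(x)&=vH'(\sqrt r)+0.144v^3\\
&\qquad+v^3\big[0.19r-0.0392r^2-0.152v^2\big]+v^5\big[0.0784r-0.0448v^2\big].
\end{align*}
All three brackets are nonnegative by (\ref{rv}). The first is at least $0.056+0.076r-0.0126r^2$. In the second, use $v^2\le r$ if $r\le0.9$, and $v^2\le0.21$ otherwise. On the vertical segment from $\Re x$ to $x$, (\ref{RQ}) gives $|G'-H'|\le0.0018+0.006r$. It follows that
$$|G(x)|^2\ge r\,(Q(r)-0.0018)^2\ge p(r),\qquad \Im G(x)\ge v\,j(r)+0.144v^3,$$
where
\begin{align*}
p(r)&=1.0878r-0.0751r^2-0.01853r^3+0.00214r^4,\\
j(r)&=1.043-0.114r-0.0475r^2+0.0049r^3>0 .
\end{align*}

Every $w$ in the closure of $\cD'$ satisfies $|w|^2+4.019|\Im w|\le2.1316$. So it suffices to show that
$$M=p(r)+4.019\big(v\,j(r)+0.144v^3\big)-2.1316$$
is positive on $\partial\cE$. There one of the inequalities (\ref{E}) is an equality. Both are equalities at $r=2.23\ldots$.

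If $r+c_3v=b_3$, then $r\le2.25$ and $v\ge d/5.702$, where $d=2.8089-r$. Therefore
\begin{align*}
M&\ge p(r)+0.7048\,d\,j(r)+0.0031\,d^3-2.1316\\
&\ge0.0019+r\,(0.0536-0.0627r+0.02154r^2-0.00132r^3)\\
&\ge0.0019+r\,(0.0536-0.0627r+0.0185r^2).
\end{align*}
The last quadratic has negative discriminant, so $M>0$.

If $r+c_2v=b_2$, then $r\ge2.2$ and $4.019v\ge0.89d$, where now $d=b_2-r$. On $[2.2,b_2]$ we have $p''\ge-0.272$ and $j'\le-0.25$. Taylor's formula at $b_2$ gives
$$p(r)\ge2.1335-0.449d-0.136d^2,\qquad j(r)\ge0.488+0.25d .$$
Hence $M\ge0.0019-0.015d+0.086d^2$. This quadratic also has negative discriminant, so again $M>0$. \qed

\end{document}
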